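\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{Rigid combinatorial structures from the sunflower lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kuperberg, Lovett and Peled on
the existence of small rigid combinatorial structures. A rounding argument produces
a small solution with repeated elements, and the sunflower lemma removes the
repetitions. No Fourier analysis or limit theorem is involved. A second elementary
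argument prescribes the size of the solution exactly. It also proves the more general
existence theorem from the journal version of their paper, with a better bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

We give a new proof of a general existence theorem for design-like objects. The data
are a finite set $B$ and a vector space $V$ of rational-valued functions on $B$. One
looks for a small non-empty set $T\subset B$ on which each of these functions has
exactly the right average:
\begin{equation}\label{eq:problem}
  \frac{1}{|T|}\sum_{t\in T}f(t)=\frac{1}{|B|}\sum_{b\in B}f(b)
  \quad\text{for all $f\in V$.}
\end{equation}
Kuperberg, Lovett and Peled \cite{KLP12} proved that four conditions, called
divisibility, boundedness, symmetry and isolation, guarantee a solution of polynomial
size. They did so by establishing a local central limit theorem in high dimension,
which shows that a random set solves \eqref{eq:problem} with positive probability.

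We prove the same statement, Theorem~\ref{thm:main} below, with linear algebra and the
pigeonhole principle. The proof consists of two short lemmas. It uses three textbook
facts, whose proofs take a few lines each and are included.

\subsection{Orthogonal arrays, designs and permutations}

Let $B$ be the family of $k$-subsets of $[v]=\{1,\ldots,v\}$, and let $V$ be spanned by
the indicators of containing a given $t$-set. Then the solutions of \eqref{eq:problem}
are the simple $t$-designs. Similar choices with $B=[q]^n$ and $B=S_n$ give orthogonal
arrays of strength $t$ and $t$-wise permutations. Designs of size $v^{O(t)}$ and
orthogonal arrays of size $(qn)^{O(t)}$ are obtained in \cite{KLP12} by checking the
hypotheses of Theorem~\ref{thm:main}. The journal version \cite{KLP17} obtains $t$-wise
permutations of size $n^{O(t)}$ by checking those of Theorem~\ref{thm:size}. Our
subject is the general theorems, so we do not repeat these verifications.

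\subsection{Proof overview}

We first solve the problem with repetitions allowed. The isolation condition provides
signed combinations of elements of $B$ which change one constraint and leave the others
alone. We set aside enough copies of the elements that they involve, extend these to a
fractional solution, and round it. The rounding error does not depend on the size of the
solution, and the signed combinations cancel it. This gives a short list
$b_1,\ldots,b_M$ with the right averages.

The main point is to turn this list into a set. Every symmetry carries the list to
another solution. Hence, for any set $J$ of symmetries, we may replace each $b_i$ by all
its images under $J$. This alone does not help, since equal elements have equal images.
However, the symmetries act linearly, and the total contribution of the images of $b_i$
depends on $J$ only through the \emph{sum} of the corresponding linear maps. We may
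therefore use a different set $J_i$ for each $i$, provided that these sums agree. There
are many more sets than sums, so the sunflower lemma supplies pairwise disjoint sets
$J_1,\ldots,J_M$ with equal sums. If our symmetries move the list to disjoint parts of
$B$, then no repetitions remain.

\subsection{Related work}

The earlier proofs that we know of are those of \cite{KLP12,KLP17}, whose method was
extended to large sets of designs by Lovett, Rao and Vardy \cite{LRV}. In \cite{KLP12}
the probability of \eqref{eq:problem} is written as an integral over a torus, which is
divided into three regions. A Gaussian approximation on one region is then weighed
against separate decay estimates on the other two. As developed in \cite{KLP17}, this
method also gives the asymptotic number of solutions, which ours does not.

Our ingredients have precedents. Making a signed design non-negative by adding a design
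goes back to Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}. Adjusting a
fractional solution by averaged isolating vectors is known in design theory as regularity
boosting; see \cite[Section 7]{Keevash}. The rounding step is the argument behind
Carath\'eodory's theorem, in the form used by Beck and Fiala \cite{BF}. Erd\H{o}s and
S\'ark\"ozy \cite{ES} applied the sunflower lemma of Erd\H{o}s and Rado \cite{ER} to find
many disjoint sets of integers with the same sum, and we apply their idea to matrices.
Closest to our second step is the work of Misawa, Sawa and \v{S}piranec
\cite[Section 3.1]{MSS}, who remove multiplicities from weighted rational designs by means
of Prouhet--Tarry--Escott solutions in an abelian group acting on the space. Here the
group is finite and need not be abelian, and the sunflower lemma keeps the cost polynomial.

Our argument for prescribed sizes corrects a rounding error with a reserved set, as in
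work on subset sums by Conlon, Fox and Pham \cite{CFP}, Chen, Hu, Mao and Zhang
\cite{CHMZ}, and Chen, Mao and Zhang \cite{CMZ}. It also borrows from
\cite[Claims 4.12 and 4.13]{KLP12}, and from the local correction argument of
\cite{KLP17}, the idea of finding a small generating set by pigeonhole and moving it by
symmetries. We prove everything that we use.

\subsection{Paper organization}

Section~\ref{sec:statement} contains the notation and the statements.
Section~\ref{sec:proof} is the complete proof of the main theorem.
Section~\ref{sec:size}, which that proof does not use, treats prescribed sizes.
Section~\ref{sec:summary} discusses two questions.

\section{Main Theorem}\label{sec:statement}

Throughout, $B$ is a non-empty finite set, $V\subset\Q^B$ is a subspace containing the
constant functions, and $(\phi_a)_{a\in A}$ is a basis of $V$ whose members take integer
values. Put $d:=|A|$ and $\phi(b):=(\phi_a(b))_{a\in A}\in\Z^A$. These vectors span
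$\R^A$, because the $\phi_a$ are linearly independent. We write
$\phi(x):=\sum_b x_b\phi(b)$ for $x\in\R^B$, and $\phi(T):=\phi(\one_T)$ for
$T\subset B$. Unit vectors are denoted by $e_a$ and $e_b$. With
$$
  \mu:=\phi(B)/|B|,
$$
equation \eqref{eq:problem} reads $\phi(T)=|T|\mu$. Since the constant function $1$ is a
linear combination of the $\phi_a$,
\begin{equation}\label{eq:mass}
  \phi(x)=N\mu\quad\text{implies}\quad\sum_{b\in B}x_b=N.
\end{equation}

A \emph{symmetry} is a permutation $\pi$ of $B$ for which some invertible linear map
$\tau$ satisfies $\phi(\pi(b))=\tau\phi(b)$ for all $b\in B$. Averaging over $b$ shows
that $\tau\mu=\mu$. The symmetries form a group, which we call $G$.

\begin{thm}[Main Theorem, {\cite[Theorem 2.1]{KLP12}}]\label{thm:main}
Assume that the following hold for some integers $m,c_0\ge1$ and reals $c_1,c_2,c_3>0$.
\begin{description}
\item[Divisibility:] $c_0\mu\in\Z^A$.
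\item[Boundedness:] every $b\in B$ has $\|\phi(b)\|_2\le c_1$.
\item[Symmetry:] $G$ is transitive on $B$.
\item[Isolation:] for each $a\in A$ there are at least $|B|/c_2$ vectors
$\gamma\in\Z^B$, with pairwise disjoint supports, which satisfy $\phi(\gamma)=me_a$ and
$\|\gamma\|_2\le c_3$.
\end{description}
Then \eqref{eq:problem} holds for some non-empty $T\subset B$ with
$|T|\le\poly(d,m,c_0,c_1,c_2,c_3)$.
\end{thm}

Rounding $c_1,c_2,c_3$ up preserves the hypotheses, so from now on they are positive
integers.

A remark after the theorem in \cite{KLP12} describes a range of values that $|T|$ can
take. That range is covered by the next result, as we check in
Corollary~\ref{cor:range}.

\begin{thm}[Prescribed size]\label{thm:size}
Let $c_1,c_4\ge1$ be integers. Assume that $G$ is transitive, that
$\|\phi(b)\|_\infty\le c_1$ for all $b$, and that $\ker\phi$ is spanned by integer vectors
of $\ell_1$ norm at most $c_4$. If the integer $N$ satisfies
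$$
  N\mu\in\phi(\Z^B)\quad\text{and}\quad
  \min(N,|B|-N)\ge C\,c_4\,d^4\log^4(2c_1d),
$$
where $C$ is a universal constant, then \eqref{eq:problem} holds for some $T\subset B$
with $|T|=N$.
\end{thm}

This implies \cite[Theorem 2.4]{KLP17}, which in our notation is the same statement with a
threshold of the larger order $c_1c_4^2d^6\log^6(2c_4d)$.

\section{Proof of Main Theorem}\label{sec:proof}

We begin with the three standard facts.

\begin{fact}[Rounding]\label{fact:round}
For every $x\in\R^B$ there are $y\in\Z^B$ and $\xi\in\R^B$ such that
$\phi(x)=\phi(y)+\phi(\xi)$, $\|\xi\|_1\le d$, and
$\lfloor x_b\rfloor\le y_b\le\lceil x_b\rceil$ for all $b$.
\end{fact}

\begin{proof}
If more than $d$ coordinates $x_b$ are not integers, then their vectors $\phi(b)$ are
linearly dependent. Move $x$ along this dependence until one of these coordinates first
becomes an integer; this does not change $\phi(x)$. Repeat until at most $d$ non-integers
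remain, and let $y$ and $\xi$ be the integer and fractional parts of the result.
\end{proof}

\begin{fact}[Translates]\label{fact:translate}
If $G$ is transitive, $\pi\in G$ is uniformly random, and $X,Y\subset B$, then
$\Pr[\pi(X)\cap Y\ne\emptyset]\le|X||Y|/|B|$. Consequently, if $R|X|^2<|B|$, then there
are $\pi_1,\ldots,\pi_R\in G$ for which the sets $\pi_j(X)$ are pairwise disjoint.
\end{fact}

\begin{proof}
Each $\pi(b)$ is uniform on $B$, so the first statement is a union bound. For the second,
choose the $\pi_j$ one at a time, taking $Y$ to be the union of the earlier translates.
\end{proof}

\begin{fact}[Sunflower lemma \cite{ER}]\label{fact:sunflower}
Let $k,M\ge1$. Any family of more than $(kM)^k$ sets of size $k$ has members
$J_0\cup J_1,\ldots,J_0\cup J_M$, where $J_0,J_1,\ldots,J_M$ are pairwise disjoint and
$J_1,\ldots,J_M$ are non-empty.
\end{fact}

\begin{proof}
If there are $M$ pairwise disjoint members, as is the case when $k=1$, take
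$J_0=\emptyset$. Otherwise, the union of a maximal collection of disjoint members has
fewer than $kM$ points and meets every member. So some point lies in more than
$(kM)^{k-1}$ members. Delete it from these members, apply induction on $k$ to them, and
add the point to $J_0$.
\end{proof}

The theorem is a combination of the following two lemmas. The first finds a solution in
which elements may repeat.

\begin{lemma}[Finding a multiset]\label{lem:multiset}
Assume divisibility, boundedness and isolation, and let $M:=mc_0c_1^2c_2c_3^3d^3$. Then
there are $b_1,\ldots,b_M\in B$, not necessarily distinct, with
$\sum_i\phi(b_i)=M\mu$.
\end{lemma}

The second converts any such solution into a set.

\begin{lemma}[Removing repetitions]\label{lem:set}
Assume boundedness and symmetry. Let $b_1,\ldots,b_M\in B$ satisfy
$\sum_i\phi(b_i)=M\mu$, where $M\ge1$, and let $k$ be a positive integer with
$2^k>(2c_1k+1)^{d^2}$. Then there is a non-empty set $T\subset B$ with $\phi(T)=|T|\mu$
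and $|T|\le2k^2M^3$.
\end{lemma}

\subsection{Finding a multiset}

\begin{proof}[Proof of Lemma~\ref{lem:multiset}]
For each $a\in A$, let $\gamma_a$ be one of the vectors given by the isolation condition,
and let $\bar\gamma_a$ be the average of all of them. As these vectors are integral and
have disjoint supports,
$$
  \phi(\gamma_a)=\phi(\bar\gamma_a)=me_a,\qquad
  \|\gamma_a\|_1\le c_3^2,\qquad
  \|\bar\gamma_a\|_\infty\le c_2c_3/|B|.
$$
The copies that we set aside are given by $g\in\Z^B$, where
$g_b:=c_1d\sum_a|(\gamma_a)_b|$. We have
$\|\phi(g)\|_1\le c_1d\|g\|_1\le c_1^2c_3^2d^3$. Hence, with
$N:=M/m=c_0c_1^2c_2c_3^3d^3$, the vector
$$
  x:=\frac{N}{|B|}\one_B-\frac1m\sum_{a\in A}\phi(g)_a\,\bar\gamma_a
$$
is non-negative, and $\phi(x)=N\mu-\phi(g)$. Applying Fact~\ref{fact:round} to $x$ gives a
non-negative $y\in\Z^B$ for which the error
$$
  v:=N\mu-\phi(g+y)=\phi(\xi)
$$
satisfies $\|v\|_\infty\le c_1d$. Also $v\in\Z^A$, because $c_0$ divides $N$. By the
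choice of $g$, the integer vector
$$
  z:=m(g+y)+\sum_{a\in A}v_a\gamma_a
$$
is therefore non-negative, and $\phi(z)=m(N\mu-v)+mv=M\mu$. List each $b\in B$ exactly
$z_b$ times. The list has length $M$ by \eqref{eq:mass}.
\end{proof}

\subsection{Removing repetitions}

\begin{proof}[Proof of Lemma~\ref{lem:set}]
Let $X:=\{b_1,\ldots,b_M\}$ and $R:=2k^2M$. If $|B|\le RM^2$, take $T=B$. Otherwise,
Fact~\ref{fact:translate} gives symmetries $\pi_1,\ldots,\pi_R$ for which the sets
$\pi_j(X)$ are pairwise disjoint. Let $\tau_1,\ldots,\tau_R$ be their linear maps, and put
$\tau_J:=\sum_{j\in J}\tau_j$ for $J\subset[R]$.

If $|J|=k$, then $\tau_J\phi(b)=\sum_{j\in J}\phi(\pi_j(b))$ is an integer vector with
entries in $[-c_1k,c_1k]$. A linear map is determined by its values on a fixed basis
chosen among the vectors $\phi(b)$. So the $k$-subsets of $[R]$ give at most
$(2c_1k+1)^{d^2}<2^k$ different maps $\tau_J$. There are
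$\binom Rk\ge(R/k)^k=2^k(kM)^k$ such subsets, and hence more than $(kM)^k$ of them give
the same map. Apply Fact~\ref{fact:sunflower} to these and discard $J_0$. We obtain
pairwise disjoint sets $J_1,\ldots,J_M$ of a common size $s$, with $1\le s\le k$, such that
$$
  \tau_{J_1}=\cdots=\tau_{J_M}.
$$
Now let
$$
  T:=\{\pi_j(b_i):i\in[M],\ j\in J_i\}.
$$
Each index $j$ is used at most once, and $\pi_j(b_i)\in\pi_j(X)$. Thus the listed elements
are distinct, and $|T|=sM\le kM$. Since every $\tau_j$ fixes $\mu$,
\[
  \phi(T)=\sum_{i=1}^M\tau_{J_i}\phi(b_i)=\tau_{J_1}\sum_{i=1}^M\phi(b_i)
  =\tau_{J_1}(M\mu)=sM\mu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:multiset}
and~\ref{lem:set}}

Apply Lemma~\ref{lem:set} to the list given by Lemma~\ref{lem:multiset}. We may take
$k=O(d^2\log(2c_1d))$, so the resulting solution of \eqref{eq:problem} has size
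$$
  |T|\le2k^2\bigl(mc_0c_1^2c_2c_3^3d^3\bigr)^3\le\poly(d,m,c_0,c_1,c_2,c_3).
$$
This completes the proof of the main theorem.\qed

\section{Prescribing the size}\label{sec:size}

The sunflower lemma does not let us choose $s$, and hence $|T|$. To prove
Theorem~\ref{thm:size} we instead carry out the plan of Lemma~\ref{lem:multiset} directly
with sets. Assume the hypotheses of that theorem.

Let $K\subset B$ be maximal subject to the sums $\phi(K')$, $K'\subset K$, being distinct,
and let $\kappa:=|K|$. Then $2^\kappa\le(2c_1\kappa+1)^d$, so
$\kappa=O(d\log(2c_1d))$. By taking $C$ large we may therefore assume that
\begin{equation}\label{eq:large}
  \min(N,|B|-N)\ge8c_4\kappa^4.
\end{equation}
If $b\notin K$, then two different subsets of $K\cup\{b\}$ have the same sum, and exactly
one of them contains $b$. Thus for every $b\in B$ there is a vector
$\rho(b)\in\{-1,0,1\}^B$, supported on $K$, with $\phi(\rho(b))=\phi(b)$; for $b\in K$
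we take $e_b$. In particular $\kappa\ge d$. Given $\pi\in G$, apply its linear map $\tau$
to this representation of $\phi(\pi^{-1}(b))$. The result is a vector
$$
  \rho_\pi(b)\in\{-1,0,1\}^B,\ \text{ supported on $\pi(K)$, with }\
  \phi(\rho_\pi(b))=\phi(b).
$$

\subsection{Absorbing the rounding error}

Let $U$ be the set of integer vectors $u$ which are supported on $K$ and have
$\|u\|_\infty\le2c_4\kappa$. We first show that $U$ accounts for every possible rounding
error.

\begin{claim}\label{cl:error}
If $\|\xi\|_1\le d$ and $\phi(\xi)\in\phi(\Z^B)$, then $\phi(\xi)=\phi(u)$ for some
$u\in U$.
\end{claim}

\begin{proof}
Extend $\rho$ linearly to $\R^B$, so that $\phi(\rho(x))=\phi(x)$ and
$\|\rho(x)\|_\infty\le\|x\|_1$. Choose $z\in\Z^B$ with $\phi(z)=\phi(\xi)$. The space
$\rho(\ker\phi)$ has dimension at most $\kappa$. Hence
$\rho(z-\xi)=\sum_i\lambda_i\rho(w_i)$, with real $\lambda_i$, for at most $\kappa$
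integer vectors $w_i\in\ker\phi$ with $\|w_i\|_1\le c_4$. Set
$$
  u:=\rho(z)-\sum_i\lfloor\lambda_i\rfloor\rho(w_i)
    =\rho(\xi)+\sum_i(\lambda_i-\lfloor\lambda_i\rfloor)\rho(w_i).
$$
The first expression shows that $u$ is integral and that $\phi(u)=\phi(\xi)$. The second
gives $\|u\|_\infty\le d+c_4\kappa\le2c_4\kappa$.
\end{proof}

Next we reserve a small set $S$ inside which all these errors can be corrected.

\begin{claim}\label{cl:reserve}
There are sets $Q\subset S\subset B$ with $|S|=4c_4\kappa^3$ such that, for every
$u\in U$, some $Q'\subset S$ has $\phi(Q')=\phi(Q)+\phi(u)$.
\end{claim}

\begin{proof}
By Fact~\ref{fact:translate} and \eqref{eq:large} there are $4c_4\kappa^2$ pairwise
disjoint translates $\pi(K)$. Let $S$ be their union, and assign $2c_4\kappa$ of them to
each pair $(b,\eps)\in K\times\{-1,1\}$. From a translate $\pi(K)$ assigned to $(b,\eps)$,
put into $Q$ the elements at which $\eps\rho_\pi(b)$ equals $-1$. Adding
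$\eps\rho_\pi(b)$ to $\one_Q$ then gives the indicator of another subset of $S$, and
changes its image under $\phi$ by $\eps\phi(b)$. Such changes on different translates do
not interfere. For each $b$ with $u_b\ne0$, make the change on $|u_b|$ of the translates
assigned to $(b,\operatorname{sign}u_b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

Let $\pi\in G$ be uniformly random. By Fact~\ref{fact:translate} and \eqref{eq:large}, the
set $\pi(K)$ misses $S$ with probability at least $1/2$, and contains any given element
with probability at most $\kappa/|B|$. Let $\bar\rho(b)$ be the expectation of
$\rho_\pi(b)$ conditioned on $\pi(K)\cap S=\emptyset$. Then $\bar\rho(b)$ vanishes on $S$,
$\phi(\bar\rho(b))=\phi(b)$, and $\|\bar\rho(b)\|_\infty\le2\kappa/|B|$. With $p:=N/|B|$,
define
$$
  x:=p\one_{B\setminus S}+\sum_{b\in S}\bigl(p-\one_Q(b)\bigr)\bar\rho(b).
$$
This vector vanishes on $S$, and $\phi(x)=N\mu-\phi(Q)$. Each entry of the sum over $S$
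has absolute value at most $2\kappa|S|/|B|\le\min(p,1-p)$, by \eqref{eq:large}. Thus
$x\in[0,1]^B$.

Fact~\ref{fact:round} now gives a set $T_0\subset B\setminus S$ and a vector $\xi$ with
$\|\xi\|_1\le d$ and
$$
  \phi(\xi)=N\mu-\phi(Q)-\phi(T_0)\in\phi(\Z^B).
$$
By Claims~\ref{cl:error} and~\ref{cl:reserve}, some $Q'\subset S$ has
$\phi(Q')=\phi(Q)+\phi(\xi)$. Then $T:=T_0\cup Q'$ satisfies $\phi(T)=N\mu$, and $|T|=N$
by \eqref{eq:mass}.\qed

\subsection{Sizes under the isolation condition}

The remark in \cite{KLP12} allows any multiple $N$ of $c_0m$ which is $O(\sqrt{|B|})$ and
exceeds a threshold of order at least $\max(m^3,d^6c_1^6c_2^3c_3^6)$. Up to the
unspecified universal constants, these values are included in the following range.

\begin{cor}\label{cor:range}
Under the hypotheses of Theorem~\ref{thm:main}, equation \eqref{eq:problem} has a solution
of size $N$ for every multiple $N$ of $c_0m$ with
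$$
  \min(N,|B|-N)\ge C(m+c_1^2c_3^2)\,d^4\log^4(2c_1d).
$$
The right-hand side is $O(m^3+d^6c_1^6c_2^3c_3^6)$.
\end{cor}

\begin{proof}
Choose one vector $\gamma_a$ from the isolation condition for each $a$. These vectors show
that $m\Z^A\subset\phi(\Z^B)$, and $N\mu\in m\Z^A$ by divisibility. The integer vectors
$w_b:=me_b-\sum_a\phi(b)_a\gamma_a$ lie in $\ker\phi$. They span it, because
$\sum_bx_bw_b=mx$ whenever $\phi(x)=0$. Since $\|\phi(b)\|_1\le c_1^2$ and
$\|\gamma_a\|_1\le c_3^2$, Theorem~\ref{thm:size} applies with $c_4=m+c_1^2c_3^2$.

For the last statement, each $\phi_a$ is non-zero at $|B|/c_2$ or more elements, by
isolation, while each $\phi(b)$ has at most $c_1^2$ non-zero entries. Hence
$d\le c_1^2c_2$. Writing $D:=d\log(2c_1d)$, we have $c_4D^4\le c_4^3+D^6$, where
$c_4^3=O(m^3+c_1^6c_3^6)$ and $D^6=O(c_1d^7)=O(d^6c_1^3c_2)$.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

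Our proof of the main theorem separates the roles of its hypotheses. Divisibility and
isolation serve only to find a multiset, and symmetry serves only to remove repetitions.
This bears on \cite[Conjecture 5.1]{KLP12}, which asserts that a finite group acting
transitively on a set $X$ has a subset of size $|X|^{O(1)}$ whose random element sends
each point of $X$ to a uniformly distributed point. In that setting symmetry holds, and
one may take $d\le|X|^2$ and $c_1=|X|$. By Lemma~\ref{lem:set}, the conjecture is
therefore equivalent to its version for multisets. Can such multisets always be found?

The question of an efficient algorithm, also raised in \cite{KLP12}, is not answered here.
The proof of Lemma~\ref{lem:multiset} is linear algebra, but that of Lemma~\ref{lem:set}
applies the pigeonhole principle to exponentially many sets. Can the sets
$J_1,\ldots,J_M$ be found in polynomial time for the group actions that arise from designs
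and permutations?

\end{document}
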